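\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\ti{\mathrm{i}}
\def\Li{\operatorname{Li}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cW{\mathcal W}

\title[Scaling regimes for basic hypergeometric integrals]{Scaling regimes for basic hypergeometric integrals,\\ with applications to the Cardy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We show that the basic hypergeometric integrals arising as 3d superconformal indices have complete asymptotic expansions as $q\to1$, in any rank. Arabi Ardehali, Boisvert and Fadda conjectured that this limit is governed by three scales. We prove this for vectorlike integrals and disprove it in general. In the non-degenerate case, we prove that the expansion is a sum over Bethe vacua, to which gauge-enhancing saddles do not contribute.
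\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quotient of $q$-Pochhammer symbols
$$\Phi(m,z)=\frac{(q^{1+m/2}/z;q)_\infty}{(q^{m/2}z;q)_\infty},\qquad m\in\mathbb Z,$$
is the building block of the basic hypergeometric integrals
\begin{equation}\label{general}
Z=\frac1{|W|}\sum_{m\in\mathbb Z^n}\xi^mq^{b\cdot m}\int_{\mathbb T^n}z^{Km}\,|\Delta(q^{m/2}z)|^2\prod_{j=1}^N\Phi(m_j,q^{r_j/2}t_jz^{\rho_j})\,dz.
\end{equation}
Here $\rho_j\in\mathbb Z^n$, and $m_j$ always stands for $\rho_j\cdot m$. Moreover, $K$ is a symmetric integer matrix, $r_j>0$, $b\in\mathbb R^n$, $\xi\in\mathbb T^n$, $t\in\mathbb T^N$, and $dz$ is normalized Haar measure. We view $\mathbb T^n$ as a maximal torus of a compact connected Lie group, with Weyl group $W$ and Weyl denominator $\Delta(y)=\prod_{\alpha>0}(y^{\alpha/2}-y^{-\alpha/2})$.

In quantum field theory, \eqref{general} is the superconformal index of a 3d $\mathcal N=2$ gauge theory \cite{DGG,IY}. The chiral multiplets have weights $\rho_j$ and $R$-charges $r_j$, the Chern--Simons level is $K+\frac12\sum_j\rho_j\rho_j^T$, and $t$, $\xi$ are fugacities. Passing to another sheet, $q\mapsto e^{2\pi\ti}q$, only changes $t$ and $\xi$.

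We study the Cardy limit $q=e^{-\beta}$, $\beta\to0^+$. Write
$$y=q^{m/2}z,\qquad X_j=t_jy^{\rho_j}.$$
The $j$-th factor in \eqref{general} oscillates rapidly, with modulus about $(\beta+|1-X_j|)^{r_j-1}$. Each $c\in[0,1]^N$ therefore defines a scaling regime, in which $\beta+|1-X_j|\approx\beta^{c_j}$. A term coming from this regime is recognized by its exponent of $\beta$, which has slope $c_j$ as a function of $r_j$.

Arabi Ardehali, Boisvert and Fadda \cite{ABF} analysed several examples with $n=1$. They conjectured that only $c=0$ (the outer patch), $c=1/2$ (the Gaussian zone) and $c=1$ (the near zone) can dominate. With this conjecture in view, Arabi Ardehali and Rosengren \cite{AR} obtained the asymptotics of a single $q$-Pochhammer symbol in every regime. In the present work we treat the integrals themselves.

Our first result concerns vectorlike integrals, where the factors come in pairs
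\begin{align*}H_r(m,z)&=(-z)^{-m}\,\Phi(m,q^{r/2}z)\,\Phi(-m,q^{r/2}/z)\\
&=q^{(1-r)|m|/2}\left|\frac{(q^{1+(|m|-r)/2}z;q)_\infty}{(q^{(|m|+r)/2}z;q)_\infty}\right|^2,\qquad |z|=1.\end{align*}
Since $|\Delta(y)|^2=\prod_{\alpha>0}H_2(\alpha\cdot m,z^\alpha)$, all gauge groups and all Chern--Simons levels are covered by
\begin{equation}\label{vectorlike}
Z=\sum_{m\in\mathbb Z^n}\xi^m\int_{\mathbb T^n}z^{Km}\prod_{j=1}^NH_{r_j}(m_j,t_jz^{\rho_j})\,dz.
\end{equation}
The regime $c$ now corresponds to the slopes $2c_j$. For both \eqref{general} and \eqref{vectorlike}, let
$$\Lambda=\Big\{(m,\ell)\in\mathbb R^n\times\mathbb R^N:\ Km+\sum_j\ell_j\rho_j=0\Big\},$$
and let $\Lambda_{\mathbb Z}$ be its lattice of integer points. For $c\in\{0,\frac12,1\}^N$, put
\begin{align*}
d(c)&=\dim\{(m,\ell)\in\Lambda:\ m_j=0\text{ if }c_j\neq0,\ \ \ell_j=0\text{ if }c_j\neq1\},\\
E(c)&=d(c)+\#\{j:c_j\neq0\}-2\sum_jc_jr_j.
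\end{align*}

\begin{theorem}\label{thm-three}
Assume the convergence condition
\begin{equation}\label{V}
\sum_j\big((1-r_j)|m_j|+r_j|\ell_j|\big)>0
\end{equation}
for all non-zero $(m,\ell)\in\Lambda$ such that $m_j\ell_j=0$ for each $j$. Then \eqref{vectorlike} has a complete asymptotic expansion
\begin{equation}\label{three-scales}
Z\sim\sum_{c\in\{0,\frac12,1\}^N}\ \sum_{k=0}^\infty\beta^{k/2-E(c)}P_{c,k}(\log\beta),
\end{equation}
where $P_{c,k}$ are polynomials of degree at most $N$. If $\xi=1$, $t=1$ and all $r_j<1$, then
$$Z\sim C\beta^{-E}|\log\beta|^{p},\qquad E=\max_cE(c),$$
for some $C>0$ and some integer $0\le p\le N$.
\end{theorem}

Theorem \ref{thm-three} proves the conjecture, in the sense explained above, for vectorlike integrals of any rank. It applies to all terms of the expansion, not just the leading one. If several regimes tie, the scales between them can contribute at the same order, which is the source of the logarithms.

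Condition \eqref{V} says that gauge-invariant dressed monopole operators have positive $R$-charge. As an example, take $n=1$, $\rho_j=t_j=\xi=1$, $r_j<1$ and $s=\sum_j(1-r_j)$. Then $E=\max(1,2s-1)$ if $K=0$ and $E=\max(s,2s-1)$ if $K\neq0$, so all three scales are needed.

Without the pairing of factors, the conjecture is false. Consider
\begin{equation}\label{example}
Z=\sum_{m\in\mathbb Z}\int_{\mathbb T}\prod_{j=1}^N\big(q^{(1-r)/2}z^{-\rho_j}\big)^{|m_j|/2}\,\Phi(|m_j|,q^{r/2}z^{\rho_j})\,dz,
\end{equation}
the index of a $U(1)$ theory with no Chern--Simons term and no fugacities. For the nine charges $\rho=(1,1,1,1,-2,-2,-2,-2,4)$ and $7/9<r<1$, we will show that
\begin{equation}\label{airy}
Z\sim\frac{64^{r-1}\,\Gamma(\sigma)}{3\,\Gamma(1-\sigma)}\,\frac{(2\beta)^{2\sigma}}\beta,\qquad\sigma=\frac{9r-7}6.
\end{equation}
This term comes from the regime $c=1/3$. In fact, no finite list of scales suffices.

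\begin{theorem}\label{thm-counter}
For each odd $p\geq3$ there are charges $\rho_j$ and an open interval of $r\in(0,1)$ such that \eqref{example} satisfies
$$Z\sim C\beta^{-1+(2-N(1-r))/p},\qquad C>0,$$
with the leading term coming from $|y-1|\approx\beta^{1/p}$. The discs of radius $\beta^{2/5}$ around the points where some $X_j=1$, which contain all near and Gaussian zones, contribute $o(Z)$ even if the integrand is replaced by its modulus.
\end{theorem}

What remains true in general is that each integral has finitely many regimes, all rational. Let $\mathcal Y\subset\mathbb R^2$ be the union of the three closed rays generated by $(1,0)$, $(0,1)$ and $(-1,-1)$. The analogue of \eqref{V} is that
\begin{equation}\label{C}
2b\cdot m+\sum_j\big(r_j\ell_j+\max(0,-m_j)\big)>\sum_{\alpha>0}|\alpha\cdot m|
\end{equation}
for all non-zero $(m,\ell)\in\Lambda$ such that $(m_j,\ell_j)\in\mathcal Y$ for each $j$.

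\begin{theorem}\label{thm-general}
Under condition \eqref{C}, the integral \eqref{general} converges for small $\beta$ and has a complete asymptotic expansion
$$Z\sim\sum_{V\in\mathcal V}\sum_{L\in\mathcal L}\sum_{k=0}^\infty e^{\ti V/\beta}\beta^{L(r,b)+k/k_0}P_{V,L,k}(\log\beta),$$
where $P_{V,L,k}$ are polynomials. Here $\mathcal V\subset\mathbb R$ is finite, $\mathcal L$ is a finite set of affine forms with rational coefficients and $k_0\in\mathbb Z_{>0}$, all independent of $r$ and $b$.
\end{theorem}

These theorems are proved in \S\ref{sec:vector}, \S\ref{sec:counter} and \S\ref{sec:general}. In \S\ref{sec:applications} we make the expansion explicit in the non-degenerate case, as a sum over Bethe vacua. In particular, we show that gauge-enhancing saddles are then screened to all orders, which for chiral theories was posed as an open problem in \cite{ABF}. Standard estimates are collected in two appendices.

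Rigorous limits are known for related integrals, see \cite{Rains} for elliptic integrals and \cite{BSS} for some one-dimensional hyperbolic ones. For the general class \eqref{general}, even the existence of an expansion seems to be new. We only consider real $\beta$, and we do not address exponentially small terms. Throughout, $\beta\le1$, and $C$ and $\delta$ are positive constants that may change from line to line. We write $\cO(\beta^\infty)$ for a quantity that is $\cO(\beta^M)$ for all $M$.

\section{Proof of the three-scale expansion}\label{sec:vector}

We will rewrite \eqref{vectorlike} as a series and attach a scale $\tau_j\approx\beta^{-c_j}$ to each factor. The space of scales is then cut into sectors, as in Hepp's treatment of Feynman integrals \cite{Hepp}. The three values of $c_j$ appear because our sectors are Weyl chambers of type $B_N$, centred at $c=(\frac12,\dots,\frac12)$.

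Let $g_r(k)=(q^{1-r};q)_k/(q;q)_k$. By the $q$-binomial theorem,
$$H_r(m,z)=q^{(1-r)|m|/2}\sum_{\ell\in\mathbb Z}\sum_{k=0}^\infty g_r(k)\,g_r(k+|\ell|)\,q^{(r+|m|)(k+|\ell|/2)}z^\ell.$$
Hence
\begin{equation}\label{series}
Z=\sum_{(m,\ell)\in\Lambda_{\mathbb Z}}\ \sum_{k\in\mathbb Z_{\geq0}^N}\xi^mt^\ell e^{-\beta Q/2}\prod_{j=1}^Ng_{r_j}(k_j)\,g_{r_j}(\nu_j-1),
\end{equation}
where $\nu_j=k_j+|\ell_j|+1$ and
$$Q=\sum_j\big((1-r_j)|m_j|+(r_j+|m_j|)(2k_j+|\ell_j|)\big).$$

By \eqref{V}, a point of $\Lambda$ is determined by the $2N$ numbers $m_j$, $\ell_j$. By homogeneity and compactness, \eqref{V} also gives
$$\sum_j\big((1-r_j)|m_j|+r_j|\ell_j|+C\min(|m_j|,|\ell_j|)\big)\geq\delta\sum_j(|m_j|+|\ell_j|)$$
on $\Lambda$. Since $2C\min(|m_j|,|\ell_j|)\leq|m_j\ell_j|+C^2$, it follows that
\begin{equation}\label{Q-bound}
Q\geq\delta\sum_j(|m_j|+1)\nu_j-C
\end{equation}
for all real $(m,\ell)\in\Lambda$ and $k_j\geq0$.

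Next, we separate the two scales present in $g_r$. With $F(x)=\log((1-e^{-x})/x)$,
$$g_r(k)=\frac{(1-r)_k}{k!}\exp\Big(\beta\sum_{i=1}^kf(i\beta,\beta)\Big),\qquad f(x,\beta)=\frac{F(x-r\beta)-F(x)}\beta.$$
The function $f$ is smooth on $[0,\infty)\times[0,1]$, with $\partial_x^i\partial_\beta^jf=\cO((1+x)^{-i-1})$. For any $M$, the Euler--Maclaurin formula therefore gives, uniformly in $k$,
\begin{equation}\label{g-approx}
g_r(k)=\frac{(1-r)_k}{k!}\,h_r(k\beta,\beta)\big(1+\cO(\beta^M)\big),
\end{equation}
where $h_r$ is smooth and positive on $[0,\infty)\times[0,1]$, and it and all its derivatives have polynomial growth. (This is a variant of \cite[Cor.\ 2]{AR}.) By \eqref{Q-bound}, the sum of the moduli of the terms in \eqref{series} is $\cO(\beta^{-C})$. Dropping the error term in \eqref{g-approx} thus changes $Z$ by $\cO(\beta^{M-C})$. As $M$ is arbitrary, it suffices to expand the resulting series.

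We now make three decompositions. First, triangulate the fan cut out in $\Lambda$ by the hyperplanes $m_j=0$ and $\ell_j=0$. This splits $\Lambda_{\mathbb Z}$ into finitely many disjoint sets
$$\{\gamma_0+s_1\gamma_1+\dots+s_d\gamma_d:\ s\in\mathbb Z_{\geq0}^d\},$$
where $\gamma_1,\dots,\gamma_d$ are linearly independent and none of the forms $m_j$, $\ell_j$ changes sign on $\{\gamma_0,\dots,\gamma_d\}$. We fix one such set. Then $|m_j|$ and $|\ell_j|$ are affine functions of $s$ with non-negative integer coefficients.

Second, choose $\psi\in C_c^\infty(\frac12,1)$ with $\int\psi(x)\,dx/x=1$, and insert for each $j$
$$1=\int_1^L\psi\left(\frac{[\nu_j]}{\tau_j}\right)\frac{d\tau_j}{\tau_j},\qquad[\nu]=\frac{1-q^\nu}{1-q},\quad L=\frac4\beta.$$
This holds since $1\leq[\nu_j]\leq2/\beta$.

Third, arrange the numbers $\min(\tau_j,L/\tau_j)$ as $\sigma_1\leq\dots\leq\sigma_N$. The cube $[1,L]^N$ splits into $2^NN!$ sectors, in each of which $\tau_j$ and $L/\tau_j$ have fixed positions in the chain
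\begin{equation}\label{chain}
1\leq\sigma_1\leq\dots\leq\sigma_N\leq L/\sigma_N\leq\dots\leq L/\sigma_1\leq L.
\end{equation}
We fix a sector. Put $\sigma_0=1$, $\sigma_{N+1}=\sqrt L$ and $x_i=\sigma_i/\sigma_{i+1}$ for $0\leq i\leq N$. These are coordinates in $(0,1]$, subject only to $x_0\cdots x_N=\sqrt\beta/2$. The quotient of any member of \eqref{chain} by a later one is a monomial in $x$. In particular,
$$1/\sigma_k=x_0\cdots x_{k-1},\qquad\sigma_k/L=x_0\cdots x_{k-1}x_k^2\cdots x_N^2.$$
For $1\le p\le d$, let $T_p$ be the smallest of the numbers $\tau_j$ with $\ell_j(\gamma_p)\neq0$ and $L/\tau_j$ with $m_j(\gamma_p)\neq0$. Then
\begin{equation}\label{vertices}
\tau_j=\prod_{i=0}^Nx_i^{-2c_j^{(i)}},\qquad T_p=\prod_{i=0}^Nx_i^{-2\kappa_p^{(i)}},\qquad c_j^{(i)},\,\kappa_p^{(i)}\in\{0,\tfrac12,1\}.
\end{equation}

Rescale the summation variables as $u_p=s_p/T_p$ and $v_j=k_j/\tau_j$. By the choice of $T_p$,
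$$\hat m_j=|m_j|\tau_j/L,\qquad\hat\nu_j=\nu_j/\tau_j$$
are polynomials in $(u,v,x)$, and each $u_p$ and $v_j$ is bounded by one of them. The quantities $\beta k_j$, $\beta\nu_j$ and
$$\beta Q=4\sum_j\left(\frac{(1-r_j)\hat m_j}{\tau_j}+\Big(\frac{r_j\tau_j}L+\hat m_j\Big)\Big(v_j+\hat\nu_j-\frac1{\tau_j}\Big)\right)$$
are polynomials as well. By Stirling's series, there is $\varphi_r\in C^\infty[0,1]$ such that $(1-r)_{\nu-1}/(\nu-1)!=\nu^{-r}\varphi_r(1/\nu)$ for $\nu\in\mathbb Z_{>0}$. The summand can now be written as
$$\xi^mt^\ell\,G(u,v,x)\prod_j\tau_j^{-r_j}\frac{(1-r_j)_{k_j}}{k_j!},$$
where
$$G=e^{-\beta Q/2}\prod_j\psi\left(\frac{[\nu_j]}{\tau_j}\right)\hat\nu_j^{-r_j}\varphi_{r_j}\left(\frac1{\tau_j\hat\nu_j}\right)h_{r_j}(\beta k_j,\beta)\,h_{r_j}(\beta\nu_j-\beta,\beta).$$

Note that
$$\frac{[\nu_j]}{\tau_j}=\frac\beta{1-e^{-\beta}}\int_0^{\hat\nu_j}e^{-\beta\tau_jw}\,dw$$
is smooth in $(u,v,x)$, with polynomially bounded derivatives. Since $\nu/(1+\beta\nu)\leq[\nu]\leq\nu$ for $\nu\geq1$, we have $\frac12\leq\hat\nu_j\leq1+\beta\nu_j$ on the support of $G$. There, $\beta|m_j|\nu_j\geq2\hat m_j$, so \eqref{Q-bound} gives
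$$\beta Q\geq\delta\sum_j(\hat m_j+\hat\nu_j)-C.$$
Thus, after a smooth cutoff to small $\beta$, the function $G$ is smooth on $[0,\infty)^{d+N}\times[0,1]^{N+1}$, and all its derivatives decay at a fixed exponential rate in $(u,v)$.

By Lemma \ref{lem-sum}, the sum over $s$ and $k$ equals
$$A(x)\prod_j\tau_j^{1-2r_j}\prod_pT_p=A(x)\prod_{i=0}^Nx_i^{-2E_i},\qquad E_i=\sum_j(1-2r_j)c_j^{(i)}+\sum_p\kappa_p^{(i)},$$
with $A\in C^\infty([0,1]^{N+1})$. By \eqref{monomial-integral}, the integral over the sector has an expansion in terms $\beta^{k/2-E_i}(\log\beta)^j$ with $j\leq N$.

To obtain \eqref{three-scales}, it remains to check that $E(c^{(i)})-E_i\in\frac12\mathbb Z_{\geq0}$. We drop the index $i$ and let $N'=\#\{j:c_j=\frac12\}$. The claim is then that
\begin{equation}\label{count}
\sum_p\kappa_p\leq d(c)+N'/2.
\end{equation}
View $\Lambda$ as a subspace of $\mathbb R^{2N}$ with symplectic form $\sum_jdm_j\wedge d\ell_j$. It is isotropic since $K$ is symmetric, and its dimension is at least $N$, so it is Lagrangian. Let $\mathcal F\subset\mathbb R^{2N}$ be the coordinate subspace in the definition of $d(c)$, so that $d(c)=\dim(\Lambda\cap\mathcal F)$ and $\dim\mathcal F=N-N'$. Its symplectic complement $\mathcal F^\perp$ is given by $m_j=0$ for $c_j=1$ and $\ell_j=0$ for $c_j=0$, and
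\begin{equation}\label{dimension}
\dim(\Lambda\cap\mathcal F^\perp)=2N-\dim(\Lambda+\mathcal F)=d(c)+N'.
\end{equation}
By the definition of $T_p$, we have $\kappa_p\leq c_j$ if $\ell_j(\gamma_p)\neq0$, and $\kappa_p\leq1-c_j$ if $m_j(\gamma_p)\neq0$. Hence $\gamma_p\in\mathcal F^\perp$ if $\kappa_p\geq\frac12$, and $\gamma_p\in\mathcal F$ if $\kappa_p=1$. As the $\gamma_p$ are linearly independent, \eqref{count} follows.

Finally, suppose that $\xi=1$, $t=1$ and $r_j<1$. Then all terms of \eqref{series} are positive. Fix $c\in\{0,\frac12,1\}^N$. By \eqref{dimension}, at least $\delta\beta^{-d(c)-N'/2}$ points of $\Lambda_{\mathbb Z}\cap\mathcal F^\perp$ satisfy $|m_j|\leq\beta^{c_j-1}$ and $|\ell_j|\leq\beta^{-c_j}$ for all $j$. For these points and $\beta^{-c_j}\leq k_j\leq2\beta^{-c_j}$, the quantity $\beta Q$ is bounded, so by \eqref{g-approx} each term is at least $\delta\beta^{2c\cdot r}$. Summing, we get $Z\geq\delta\beta^{-E(c)}$. Thus the polynomial multiplying $\beta^{-E}$ in \eqref{three-scales} is non-zero, which completes the proof of Theorem \ref{thm-three}.

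\section{Counterexamples}\label{sec:counter}

We first describe the integrand of \eqref{general} on the set
$$U=\{y\in(\mathbb C^\ast)^n:\ X_j\neq1\text{ for all }j\}.$$
Write $y=e^u$ and define $\cB:U\to(\mathbb C^\ast)^n$ by
$$\log\cB=\log\xi+Ku+\sum_j\rho_j\log(1-X_j).$$
Let $D(X)=\Im\Li_2(X)+\log|X|\arg(1-X)$ be the Bloch--Wigner function, which satisfies $dD=\log|X|\,d\arg(1-X)-\log|1-X|\,d\arg X$. For each local branch of $\log\cB$ there is then a holomorphic function $\cW$ with
\begin{equation}\label{potential}
\nabla_u\cW=-\log\cB,\qquad\Im\cW=\sum_jD(X_j)-\Re u\cdot\Im\log\cB.
\end{equation}
By \eqref{wkb}, the integrand of \eqref{general}, including the factor $\xi^mq^{b\cdot m}$, is $a\,e^{2\ti\Im\cW/\beta}$, where $a$ has an expansion in powers of $\beta$ with leading term
\begin{equation}\label{amplitude}
a_0(y)=|y^b|^{2}\,|\Delta(y)|^2\prod_j|1-X_j|^{r_j-1}.
\end{equation}
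Following \cite{ABF}, we apply Poisson summation in $m$. For a smooth, rapidly decaying amplitude $a$ supported in a simply connected subset of $U$, it gives
\begin{equation}\label{poisson}
\sum_{m\in\mathbb Z^n}\int_{\mathbb T^n}a\,e^{2\ti\Im\cW/\beta}\,dz=\frac1{(\pi\beta)^n}\sum_{\text{branches of }\log\cB}\ \int a\,e^{2\ti\Im\cW/\beta}\,d^{2n}u.
\end{equation}

We will choose charges so that the singularities of $\cW$ at $y=1$ cancel and leave a critical point of order $p$. Let $S=(p+1)/2$ and
$$P(x)=\sum_{s=0}^Sn_sx^s=2^S(x-1)^2\prod_{k=1}^{S-2}(x-4^k).$$
For each $s$, take the charge $\operatorname{sgn}(n_s)2^s$ with multiplicity $|n_s|/2^s$. For $p=3$ these are the nine charges in the introduction. Each $n_s$ is divisible by $4$, and $\sum_j\rho_j=P(1)=0$. Hence, by \eqref{relations}, the integral \eqref{example} is the case $K=-\frac12\sum_j\rho_j^2$, $b=0$, $\xi=t_j=1$ of \eqref{general}, and
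$$\cB=\prod_{s=0}^S\sinh(2^{s-1}u)^{n_s}.$$

The singular points are the $2^S$-th roots of unity. Since $P(1)=P'(1)=0$, near $y=1$ there is a branch
\begin{equation}\label{degenerate}
\log\cB=\sum_{k=1}^\infty\frac{B_{2k}P(4^k)}{2k\,(2k)!}\,u^{2k},\qquad\cW=\kappa u^p+\cO(u^{p+2}),\quad\kappa\neq0,
\end{equation}
where $B_{2k}$ are Bernoulli numbers. At a primitive $2^s$-th root of unity with $s\geq1$, the rational function $\cB$ has order $n_s+\dots+n_S$. This is a coefficient of $P(x)/(x-1)$, which is non-zero since that polynomial has only positive roots. At $y=0$ and $y=\infty$ the order is $-P(2)/2\neq0$. Thus $|\log\cB|\to\infty$ at all these points.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Assume that $A=N(1-r)$ lies in $(0,2)$, and put $2\sigma=(2-A)/p$. Let $\varrho$ be the minimum of $1$ and the distance from $u$ to the singular points. By \eqref{size}, the integrand is $\cO((\beta+\varrho)^{-A}e^{-\delta|\Re u|})$. Hence the sum-integral of its modulus is $\cO(\beta^{-1})$, and the part with $\varrho\leq2\beta^{2/5}$ is
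$$\cO(\beta^{-1+2(2-A)/5})=o(\beta^{2\sigma-1}).$$

We remove that part by a smooth cutoff which vanishes for $\varrho\leq\beta^{2/5}$. On the rest we use \eqref{wkb} with $M$ large. Cover $U$ by finitely many simply connected sets, which are sectors near $0$, $\infty$ and the singular points, and apply \eqref{poisson} to each piece of a partition of unity. The amplitudes and phases satisfy
$$\partial_u^ka=\cO(\varrho^{-A-k}e^{-\delta|\Re u|}),\qquad\partial_u^{k+1}\log\cB=\cO(\varrho^{-k-1}),\qquad k\ge 0.$$
An integration by parts replaces $a$ by $\beta\,\partial_u(a/\log\cB)$. Where $|\log\cB|\geq\delta$, this gains a factor $\cO(\beta^{3/5}/|\log\cB|)$. Repeating it, we see that these regions are negligible, also after summing over the branches. What remains are small fixed neighbourhoods of the finitely many roots of $\cB=1$, each with the branch of $\log\cB$ that vanishes at the root.

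Near $y=1$, the amplitude is $a_0(y)(1+\cO(\beta/|u|))$ times the cutoff. Dropping the cutoff and the $\cO$-term changes the $u$-integral by $\cO(\beta^{2(2-A)/5}+\beta|\log\beta|)=o(\beta^{2\sigma})$. Choose a holomorphic coordinate $v=u+\cO(u^3)$ with $\cW=\kappa v^p$. We are left with
\begin{equation}\label{model}
\int_{\mathbb C}\tilde a(v)\,|v|^{-A}e^{2\ti\Im(\kappa v^p)/\beta}\,d^2v=\left(\frac{\pi\,\Gamma(\sigma)}{p\,\Gamma(1-\sigma)}\,\tilde a(0)+o(1)\right)\left(\frac\beta{|\kappa|}\right)^{2\sigma},
\end{equation}
where $\tilde a\in C_c^\infty(\mathbb C)$ and $\tilde a(0)=\prod_j|\rho_j|^{r-1}$. To verify \eqref{model}, cut the integral smoothly at $|v|\approx\beta^{1/p}/Y$ and $|v|\approx Y\beta^{1/p}$. After division by $(\beta/|\kappa|)^{2\sigma}$, the inner part is $\cO(Y^{A-2})$. The outer part is $\cO(Y^{-1})$, since each integration by parts gains a factor $\beta/|v|^p$. Letting $\beta\to0$ and then $Y\to\infty$, the middle part tends to the Bessel integral
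$$2\pi\int_0^\infty s^{1-A}J_0(2s^p)\,ds=\frac{\pi\,\Gamma(\sigma)}{p\,\Gamma(1-\sigma)}.$$
This also shows that the leading term comes from $|y-1|\approx\beta^{1/p}$.

By the same argument with $A=0$, a root of $\cB=1$ in $U$ of multiplicity $\mu$ contributes $\cO(\beta^{2/(\mu+1)})$ to the $u$-integral. This is $o(\beta^{2\sigma})$ when $A$ is close to $2$. Dividing \eqref{model} by $\pi\beta$ proves the theorem.
\end{proof}

For $p=3$ we have $\kappa=-1/2$ and $\cB=x^4/(x+2)^2$, where $x=y+1/y$. The equation $\cB=1$ becomes $(x-2)(x+1)(x^2+x+2)=0$, so its roots in $U$ are simple. The proof therefore applies for all $0<A<2$, which gives \eqref{airy}.

\section{Proof of the general expansion}\label{sec:general}

Define $I(m,\ell)$ by
$$\Phi(m,z)=\sum_{\ell\in\mathbb Z}I(m,\ell)z^\ell,\qquad0<|z|<1.$$
Up to the sign of $m$, this is the tetrahedron index of Dimofte, Gaiotto and Gukov \cite{DGG}, who found the symmetries
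\begin{equation}\label{triality}
I(m,\ell)=I(\ell,m)=(-q^{1/2})^{-m}I(-m,\ell-m).
\end{equation}
The second one follows from \eqref{relations}. The first is visible in the expression
$$I(m,\ell)=\frac{q^{m\ell/2}}{(q;q)_\infty}\sum_{j,k=0}^\infty\frac{(-1)^{j+k}q^{\binom{j+k+1}2+mj+\ell k}}{(q;q)_j(q;q)_k},$$
obtained from Euler's expansions of $(z;q)_\infty^{\pm1}$. We will use \eqref{triality} to make $\beta\ell$ bounded from above. By the following lemma, the singular point $X=1$ can then be ignored.

\begin{lemma}\label{lem-cutoff}
Fix $r,Y>0$. If $\eta\in C^\infty(\mathbb C)$ equals $1$ outside a sufficiently small neighbourhood of $1$, then, uniformly for $m\in\mathbb Z$ and $|\beta\ell|\leq Y$,
$$q^{r\ell/2}I(m,\ell)=\int_{\mathbb T}\eta(q^{m/2}z)\,\Phi(m,q^{r/2}z)\,z^{-\ell}\,dz+\cO(\beta^\infty).$$
\end{lemma}

\begin{proof}
Let $X=q^{m/2}e^{\ti\theta}$ and $F(\theta)=\Phi(m,q^{r/2}e^{\ti\theta})e^{-\ti\ell\theta}$. We may assume that $\beta m$ is bounded. By \eqref{relations},
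$$F(\theta+\ti\beta)=P(\theta)F(\theta),\qquad P=q^{-\ell}(1-q^{r/2}X)(1-q^{-r/2}\bar X),\qquad\theta\in\mathbb R.$$
By \eqref{size} and the maximum principle, $F=\cO(\beta^{-1})$ for $0\leq\Im\theta\leq\beta$. Apply Taylor's formula to $F$ at $\theta+\ti\beta$, with integral remainder, and integrate by parts. For smooth periodic $\psi$, this gives
$$\int\psi\,(1-P)F\,d\theta=\sum_{k=1}^M\frac{(\ti\beta)^k}{k!}\int\psi^{(k)}PF\,d\theta+\cO(\beta^M).$$
Choose the neighbourhood so that $|P|\leq1/2$ there. Consider functions $\varphi$ supported in it, with all derivatives bounded uniformly in the parameters. Taking $\psi=\varphi/(1-P)$, we see that a bound $\int\varphi F\,d\theta=\cO(\beta^j)$ for all such $\varphi$ implies the same bound with $j+1$. As it holds for $j=-1$, it holds for all $j$. Now take $\varphi=1-\eta(X)$.
\end{proof}

We also need the bound
\begin{equation}\label{I-bound}
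|I(m,\ell)|\leq\min\big(q^{-\ell/2},e^{2\ell+C/\beta}\big),\qquad\beta m\geq-2.
\end{equation}
It follows from Cauchy's estimate on the circles $|z|=q^{1/2}$, where $|\Phi|=1$, and $|z|=e^{-2}$, where $|\Phi|\leq e^{C/\beta}$.

The substitutions in \eqref{triality} generate a reflection group $\mathfrak S$ of order $6$, with fundamental chamber $m\geq0\geq\ell$. For $\sigma\in\mathfrak S$,
$$I(m,\ell)=(-q^{1/2})^{\epsilon_\sigma(m,\ell)}I(\sigma(m,\ell)),$$
where $\epsilon_\sigma$ is an integer linear form. If $\sigma(m,\ell)\in\mathbb R_{\geq0}\times\{0\}$, then $(m,\ell)\in\mathcal Y$ and $\epsilon_\sigma(m,\ell)=\max(0,-m)$. Let $h\ge 0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
$$\omega_0(\mu,\lambda)=h(\mu)h(-\lambda),\qquad\omega=\omega_0\Big/\sum_{\sigma\in\mathfrak S}\omega_0\circ\sigma.$$
The six functions $\omega\circ\sigma$ form a partition of unity. For bounded $\lambda$ and large $\mu$, the function $\omega$ is independent of $\mu$.

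\begin{proof}[Proof of Theorem \ref{thm-general}]
Expand $|\Delta|^2$ into monomials $z^vq^{v'\cdot m/2}$, where $|v'\cdot m|\leq\sum_{\alpha>0}|\alpha\cdot m|$, and integrate over $z$. This writes $Z$ as a linear combination of sums over cosets $\gamma_0+\Lambda_{\mathbb Z}$. Insert the partition of unity, evaluated at $\beta(m_j,\ell_j)/2$, for each $j$. We obtain finitely many sums of the form
\begin{equation}\label{lattice-sum}
\sum_{\gamma=(m,\ell)\in\gamma_0+\Lambda_{\mathbb Z}}\chi(\gamma)\,e^{-R(x)}\prod_{j=1}^N\omega(\mu_j,\lambda_j)\,I(\sigma_j(m_j,\ell_j)),\qquad\sigma_j\in\mathfrak S.
\end{equation}
Here $x=\beta\gamma/2$, and $(\mu_j,\lambda_j)=\beta\sigma_j(m_j,\ell_j)/2$ are integer linear forms in $x$. The character $\chi$ and the linear form $R$ are
$$\chi(\gamma)=\xi^mt^\ell(-1)^{\epsilon},\qquad R(\gamma)=(2b+v')\cdot m+r\cdot\ell+\epsilon,\qquad\epsilon=\sum_j\epsilon_{\sigma_j}(m_j,\ell_j).$$

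By \eqref{C}, $R$ is positive at the non-zero points of the cone
\begin{equation}\label{cone}
\mathcal C=\{x\in\Lambda:\ \mu_j\geq0,\ \lambda_j=0\text{ for all }j\}.
\end{equation}
By homogeneity and compactness, $R(x)\geq\delta|x|-C(1+\sum_j|\lambda_j|)$ for the terms of \eqref{lattice-sum}, which have $\mu_j\geq-1$ and $\lambda_j\le 1$. By \eqref{I-bound}, the $j$-th factor is bounded, and it is at most $e^{-|\lambda_j|/\beta}$ for $\lambda_j\leq-C$. Hence the sum converges absolutely for small $\beta$, and a smooth cutoff to bounded $\lambda_j$ changes it by $\cO(\beta^\infty)$.

Now apply Lemma \ref{lem-cutoff}, with $r=1$ and $\eta=0$ near $1$, followed by \eqref{wkb}. In the rest of this proof, $X_j$ denotes the integration variable $e^{-\mu_j+\ti\theta_j}$. A partition of unity lets us take $\theta_j$ in an interval and $X_j$ in a set carrying an analytic branch of $\Li_2$, the principal one near $X_j=0$. We then use Poisson summation over $\Lambda_{\mathbb Z}$, and remove the shift of $x$ by $\beta\gamma_0/2$ through Taylor expansion in $\beta$. To any given order, \eqref{lattice-sum} becomes a finite combination of integer powers of $\beta$ times
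\begin{equation}\label{oscillatory}
\sum_w\int_\Lambda\int_{\mathbb R^N}a\,e^{-R(x)}e^{2\ti\phi_w/\beta}\,d\theta\,dx,\qquad\phi_w=w(x)+\sum_j\big(\Im\Li_2(X_j)-\lambda_j\theta_j\big).
\end{equation}
Here $w$ runs over the real linear forms on $\Lambda$ with $e^{\ti w}=\chi$ on $\Lambda_{\mathbb Z}$. The amplitude $a$ is a smooth function of the variables $(X_j,\lambda_j,\theta_j)\in(\mathbb C\setminus\{1\})\times\mathbb R^2$, supported in a compact set that is independent of $r$, $b$ and the order.

On the support, $e^{-R(x)}$ decays exponentially and all $x$-derivatives of $a$ and $\phi_w-w$ are bounded. For large $w$, integration by parts shows that the integral is $\cO((\beta/|w|)^M)$ for any $M$. Thus only finitely many $w$ matter, and we fix one of them.

It remains to deal with the non-compactness in $x$. Choose a complete regular fan in $\Lambda$ on whose cones none of the forms $\mu_j$, $\lambda_j$ changes sign. The non-negative part of the associated toric variety is a compact analytic manifold with corners, with interior $\Lambda$ \cite[\S 2.6 and \S 4.1]{Fulton}. Near any of its points there are coordinates
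\begin{equation}\label{corner}
x=x'-\sum_{i=1}^kg_i\log s_i,\qquad s_i\geq0,
\end{equation}
where $g_1,\dots,g_k\in\Lambda_{\mathbb Z}$ generate a cone of the fan, $x'$ lies in a complementary subspace, and $s=0$ at the point.

If the point is in the closure of the support, the sign condition forces $\lambda_j(g_i)=0$ and $\mu_j(g_i)\geq0$. That is, $g_i\in\mathcal C$, and hence $R(g_i)>0$. Moreover, $\lambda_j$ and $X_j=e^{-\mu_j(x')+\ti\theta_j}\prod_is_i^{\mu_j(g_i)}$ are analytic in $(s,x',\theta)$, and
$$e^{-R(x)}\,dx=Ce^{-R(x')}\prod_is_i^{R(g_i)-1}\,ds\,dx'.$$
If $w(g_i)\neq0$ for some $i$, the derivative of $\phi_w$ along $g_i$ is $w(g_i)+\cO(s_i)$, so a small neighbourhood of the point contributes $\cO(\beta^\infty)$. Otherwise $\phi_w$ is analytic in $(s,x',\theta)$, and \eqref{analytic-phase} gives an expansion of the stated form. By compactness, finitely many such neighbourhoods suffice. Neither they nor the phases depend on $r$ and $b$, which enter the exponents only through $R(g_i)$.
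\end{proof}

\section{Applications}\label{sec:applications}

We now compute the expansion of Theorem \ref{thm-general} in the non-degenerate case. We return to the notation of \S\ref{sec:counter} and call the solutions $y\in U$ of $\cB(y)=1$ Bethe roots. Such a root is simple if the matrix
$$\mathcal H(y)=K-\sum_j\frac{X_j}{1-X_j}\,\rho_j\rho_j^T$$
is invertible, and gauge-enhancing if $\Delta(y)=0$.

The set of $(m,\ell)$ in condition \eqref{C}, together with $0$, is a union of $3^N$ pointed polyhedral cones, obtained by choosing a ray of $\mathcal Y$ for each $j$. We call the fugacities non-resonant if
\begin{equation}\label{nonresonant}
\xi^mt^\ell(-1)^{\sum_j\max(0,-m_j)}\neq1
\end{equation}
for the primitive integer vector $(m,\ell)$ on each edge of these cones.

\begin{theorem}\label{thm-bethe}
Assume \eqref{C}, and that $K$, $b$ and the multiset $\{(\rho_j,r_j,t_j)\}$ are $W$-invariant. If the fugacities are non-resonant and all Bethe roots are simple, then
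\begin{equation}\label{bethe}
Z\sim\frac1{|W|}\sum_{\substack{y\in U,\ \cB(y)=1\\ \Delta(y)\neq0}}\frac{a_0(y)}{|\det\mathcal H(y)|}\exp\Big(\frac{2\ti}\beta\sum_jD(X_j)\Big)\Big(1+\sum_{k=1}^\infty C_k(y)\beta^k\Big),
\end{equation}
with $a_0$ as in \eqref{amplitude}. In particular, the gauge-enhancing roots do not contribute at any order.
\end{theorem}

To give an example, take the group $U(n)$, a scalar matrix $K$, and any numbers of fundamental and antifundamental multiplets, subject to \eqref{C}. The cones and the Bethe equations then split into $n$ copies of those for $U(1)$. The remaining hypotheses therefore hold for generic fugacities, whether or not the theory is chiral.

\begin{proof}
Consider a point with $k\geq1$ in \eqref{corner}, lying in the closure of the support. Let $g$ be the primitive vector on an edge of the smallest face of $\mathcal C$ containing $g_1+\dots+g_k$. If $\mu_j(g)>0$, then $e^{-\mu_j}$ vanishes at the point. Hence the derivative of $\phi_w$ along $g$ tends to $w(g)$, which is non-zero by \eqref{nonresonant}. It follows that the $x$-gradients of the phases in \eqref{oscillatory} are bounded away from zero outside a compact set.

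Let $Y$ be large and let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-Y,Y]$. By what we just showed, inserting a factor $\psi(x_i)$ in \eqref{lattice-sum} for each of the $n+N$ coordinates of $x$ changes $Z$ by $\cO(\beta^\infty)$. In terms of \eqref{general}, this restricts $y$ to a compact subset of $(\mathbb C^\ast)^n$ and applies the Fourier multiplier $\psi(-\ti\beta\partial_\theta/2)$ to each function $\Phi(m_j,q^{r_j/2}e^{\ti\theta})$.

By Lemma \ref{lem-cutoff}, we may first cut that function off in an arbitrarily small neighbourhood of $X_j=1$. By \eqref{wkb}, it then takes the form $a\,e^{2\ti\phi/\beta}$, where $\phi'=\partial_\theta\phi=-\log|1-X_j|$. By stationary phase \cite[\S 7.7]{Hormander}, the multiplier replaces $a$ by an asymptotic series $\psi(\phi')a+\cO(\beta)$ with smooth coefficients, in which each correction term contains a derivative of $\psi$ evaluated at $\phi'$. Thus we may replace the amplitude of \eqref{general} by one that is compactly supported in $U$ and, for large $Y$, unchanged near the Bethe roots. There are finitely many of these, since they are isolated solutions of algebraic equations.

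We now apply \eqref{poisson}. By \eqref{potential}, the critical points are the Bethe roots, each with one branch, and there $\Im\cW=\sum_jD(X_j)$ and $\cW''=-\mathcal H$. The real Hessian has signature zero, and the Gaussian integral equals $(\pi\beta)^n/|\det\mathcal H|$. Stationary phase gives the terms of \eqref{bethe}.

Finally, let $y_0=e^{u_0}$ be a Bethe root with $y_0^\alpha=1$. It is fixed by the reflection in $\alpha$. Choose linear coordinates $(v_1,v')$ for $u-u_0$ in which this reflection is $v_1\mapsto-v_1$. The Hessian of $\cW$ is invariant and its gradient vanishes at $y_0$, so $\cW$ is even in $v_1$. It is therefore holomorphic in $(\zeta,v')$, where $\zeta=v_1^2$. Since the root is simple, $\partial_\zeta\cW\neq0$ at $y_0$.

By \eqref{wkb}, the amplitude near $y_0$ is $|\Delta(y)|^2f(y,\beta)\overline{f(y,-\beta)}$, where $f$ is a formal series in $\beta$ whose coefficients are holomorphic and even in $v_1$. The function $\Delta/v_1$ is also holomorphic and even. Since $|v_1|^2d^2v_1=d^2\zeta/4$, in the coordinates $(\zeta,v')$ the integral has a smooth amplitude and no critical point. Hence it is $\cO(\beta^\infty)$.
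\end{proof}

Terms of the form \eqref{bethe} were obtained by formal saddle-point arguments in the physics literature, see e.g.\ \cite{BCHR,CH}. For the 3D-index of a knot, an expansion of similar shape was conjectured by Garoufalidis and Wheeler \cite{GW} on numerical evidence. For non-chiral theories of rank one, the screening of gauge-enhancing saddles was derived in \cite{ABF} from a factorization formula. That argument also rests on the oddness of $\Delta$. Ours is local, which is why it applies to chiral theories.

\appendix

\section{Estimates for the integrand.}

It follows directly from the definition that $\Phi(m,z)$ is holomorphic for $0<|z|<1$ and satisfies
\begin{equation}\label{relations}
\begin{split}
\Phi(-m,z)&=(-q^{1/2}/z)^m\,\Phi(m,z),\\
\Phi(m,qz)&=(1-q^{m/2}z)(1-q^{m/2}/z)\,\Phi(m,z).
\end{split}
\end{equation}
We need the following consequences of the classical expansion of $(z;q)_\infty$; see \cite{AR} for sharper versions of that expansion and for its history. With $B_k(x)$ the Bernoulli polynomials, let
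$$f_M(X,\beta)=\exp\left(\sum_{k=2}^M\frac{(-1)^kB_k(r/2)}{k!}\,\Li_{2-k}(X)\,\beta^{k-1}\right).$$

\begin{lemma}
Fix $r>0$ and $M\geq1$, and let $X=q^{m/2}z$ with $|z|=1$. Then
\begin{equation}\label{size}
|\Phi(m,q^{r/2}z)|\leq C(\beta+|1-X|)^{r-1}.
\end{equation}
Uniformly for $\varrho=\min(1,|1-X|)\geq\beta^{1/2}$,
\begin{multline}\label{wkb}
\Phi(m,q^{r/2}z)=|1-X|^{r-1}e^{2\ti D(X)/\beta+\ti m\arg(1-X)}\\
\times f_M(X,\beta)\overline{f_M(X,-\beta)}\,\big(1+\cO((\beta/\varrho)^M)\big).
\end{multline}
The exponential factor equals $e^{2\ti\Im\Li_2(X)/\beta}$, for the principal branch and for its continuations across $(1,\infty)$.
\end{lemma}

\begin{proof}
The substitution $m\mapsto-m$ sends $X$ to $1/\bar X$. By \eqref{relations} and the inversion formulas
$$D(1/\bar X)=D(X),\qquad\Li_{2-k}(1/X)=(-1)^{k-1}\Li_{2-k}(X)-\delta_{k2},\quad k\geq2,$$
we may assume that $|X|\leq1$. Let $F(x)=\log(1-Xe^{-x})$. If $\varrho\geq\beta^{1/2}$, then $F^{(k)}(x)=\cO(e^{-x}\min(1,\varrho+|x|)^{-k})$ for $k\geq1$ and $x\geq-C\beta$. For fixed real $a$, the Euler--Maclaurin formula gives
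$$\sum_{k=0}^\infty F(\beta(k+a))=-\sum_{k=0}^M\frac{B_k(1-a)}{k!}\,\Li_{2-k}(X)\,\beta^{k-1}+\cO((\beta/\varrho)^M).$$
Applying this to $(q^{1-r/2}\bar X;q)_\infty$ and $(q^{r/2}X;q)_\infty$ yields \eqref{wkb}.

For \eqref{size}, let first $0<r<2$. Since $|F''(x)|\leq x^{-2}$ for $x>0$,
\begin{multline*}
F(\beta(k+1-\tfrac r2))-F(\beta(k+\tfrac r2))\\
=(1-r)\big(F(\beta(k+1+\tfrac r2))-F(\beta(k+\tfrac r2))\big)+\cO((k+1)^{-2}).
\end{multline*}
Summing over $k$ gives $\log|\Phi|=(r-1)\log|1-q^{r/2}X|+\cO(1)$, and $|1-q^{r/2}X|$ is comparable to $\beta+|1-X|$. For $r=2$ we have $|\Phi|=|1-X|$, and larger $r$ follow from \eqref{relations}.
\end{proof}

\section{Sums and integrals.}

The following form of Euler--Maclaurin summation is used in \S\ref{sec:vector}.

\begin{lemma}\label{lem-sum}
Let $G(u,x)$ be smooth on $[0,\infty)^d\times[0,1]^{N+1}$, with $G$ and each partial derivative $\cO(e^{-2\delta\sum u_i})$. Let $a_i\in\mathbb R$ and $|\chi_i|=1$, where for each $i$ either $a_i=1$ or $\chi_i=1$. Then
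$$\sum_{k\in\mathbb Z_{\geq0}^d}G(\varepsilon_1k_1,\dots,\varepsilon_dk_d,x)\prod_{i=1}^d\varepsilon_i^{a_i}\chi_i^{k_i}\frac{(a_i)_{k_i}}{k_i!}$$
extends to a smooth function of $(\varepsilon,x)\in[0,1]^{d+N+1}$.
\end{lemma}

\begin{proof}
Seeley's extension operator \cite{Seeley} extends $e^{\delta\sum u_i}G$ to a Schwartz function of $u\in\mathbb R^d$, depending smoothly on $x$. By Fourier inversion, $G=\int\hat G(w,x)e^{-w\cdot u}\,dw$, with integration over $\Re w_i=\delta$ and $\hat G$ a Schwartz function. By the binomial theorem, the sum equals
$$\int\hat G(w,x)\prod_{i=1}^d\left(\frac{\varepsilon_i}{1-\chi_ie^{-\varepsilon_iw_i}}\right)^{a_i}dw.$$
It suffices to show that each factor is smooth in $\varepsilon\in[0,1]$, with derivatives polynomially bounded in $w$. For $\chi=1$, this holds since $(1-e^{-\varepsilon w})/\varepsilon=\int_0^1we^{-s\varepsilon w}\,ds$ has these properties and its real part is at least $1-e^{-\delta}$. For $\chi\neq1$ we have $a=1$. In that case $|1-\chi e^{-\varepsilon w}|$ is bounded below when $\varepsilon|w|$ is small, and is always at least $1-e^{-\varepsilon\delta}$. Its reciprocal is therefore $\cO(|w|)$.
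\end{proof}

Next, let $A\in C^\infty([0,1]^{N+1})$, $N\geq1$ and $a_i\in\mathbb R$. As $s\to0^+$,
\begin{equation}\label{monomial-integral}
\int_{x_0\cdots x_N=s}A(x)\prod_{i=0}^Nx_i^{a_i}\prod_{i=1}^N\frac{dx_i}{x_i}\sim\sum_{i=0}^N\sum_{k=0}^\infty s^{a_i+k}P_{i,k}(\log s),
\end{equation}
with polynomials $P_{i,k}$ of degree at most $N$. Indeed, the Mellin transform of the left-hand side is $\int_{[0,1]^{N+1}}A(x)\prod_ix_i^{a_i+w-1}\,dx$. Integration by parts shows that it is meromorphic, with poles of order at most $N+1$ at $w=-a_i-k$, and that it is $\cO(|w|^{-2})$ in vertical strips. Mellin inversion gives \eqref{monomial-integral}.

Finally, we recall the classical expansion of oscillatory integrals, see \cite{Malgrange} and \cite[Ch.\ 7]{AGV}, in a weighted form. Let $\phi(s,x)$ be real analytic near the origin. For smooth $a$ supported in a small fixed neighbourhood of the origin, and any $R_i>0$,
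\begin{equation}\label{analytic-phase}
\int_{s_i>0}a\,e^{\ti\phi/\beta}\prod_is_i^{R_i-1}\,ds\,dx\sim e^{\ti\phi(0)/\beta}\sum_{L\in\mathcal L}\sum_{k=0}^\infty\beta^{L(R)+k/k_0}P_{L,k}(\log\beta).
\end{equation}
Here $k_0$ and the finite set $\mathcal L$ of rational affine forms depend only on $\phi$.

The weights do not affect the usual proof. The case of constant $\phi$ is trivial. Otherwise, apply Hironaka's resolution theorem to $(\phi-\phi(0))\prod_is_i$. This reduces the left-hand side of \eqref{analytic-phase} to $e^{\ti\phi(0)/\beta}$ times finitely many integrals
$$\int_{v_j>0}\tilde a(v)\,e^{\pm\ti\prod_jv_j^{N_j}/\beta}\prod_jv_j^{h_j-1}\,dv,$$
where $\tilde a\in C_c^\infty$, the $N_j\in\mathbb Z_{\geq0}$ are not all zero, and $h_j>0$ are integer affine forms in $R$. The Mellin transform of such an integral in $1/\beta$ is
$$\Gamma(w)\,e^{\pm\pi\ti w/2}\int_{v_j>0}\tilde a(v)\prod_jv_j^{h_j-wN_j-1}\,dv.$$
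It decays rapidly in vertical strips, and its poles with $\Re w>0$ lie at $w=(h_j+k)/N_j$, where $N_j\neq0$ and $k\in\mathbb Z_{\ge0}$. Shifting the contour in the inversion formula gives \eqref{analytic-phase}.

\end{document}
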